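# Confidence sets in nonregular models and the limits of the bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the bootstrap fails in a nonregular problem, such as the estimation of a change-point, the usual remedy is to alter the resampling until it estimates the law of the estimator consistently. We determine when the resulting confidence sets can have asymptotically smallest volume. The setting is any finite-dimensional i.i.d. model whose rescaled posterior converges in law, locally uniformly and at a regularly varying rate. No smoothness is assumed. We prove that efficiency at even one confidence level forces the limiting posterior to be the product of a normal density and an exponential density on a simplicial cone. These are also exactly the models with a Bernstein–von Mises theorem, whatever its limit, and exactly those with a convolution theorem. In every other model, including change-point regression, bootstrapping a point estimator consistently gives inefficient confidence sets at every level.

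## 1 Introduction

Nonregular models arise when a likelihood has jumps, cusps or a moving support. The basic example in regression is

$$Y=\alpha_0\mathbf 1_{Z\le\zeta_0}+\beta_0\mathbf 1_{Z>\zeta_0}+\epsilon,\tag{1}$$

where $\alpha_0\ne\beta_0$, the covariate $Z$ has a density and $\epsilon$ is independent of $Z$. The least squares estimator of $\zeta_0$ converges at rate $n^{-1}$, and its limit law involves the whole error distribution. Seijo and Sen (2011) gave strong evidence that the two usual regression bootstraps fail here. They proved that a smoothed bootstrap and the $m$ out of $n$ bootstrap are consistent, and they compared the schemes by coverage and average length.

Consistency settles coverage but says nothing about length. In a regular model this does not matter, because bootstrapping an efficient estimator gives asymptotically smallest confidence sets. Our aim is to find all models in which this remains true when the estimator and the resampling scheme may both be chosen freely.

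Consistent schemes are now available for many nonstandard problems; see Lee and Pun (2006), Sen et al. (2010), Yu (2014) and Cattaneo et al. (2020). For change-points, sets based on the likelihood or the posterior have been proposed instead by Cobb (1978), Siegmund (1988), Hansen (2000) and Yu (2015). The general efficiency theory is complete in two cases. Under local asymptotic normality one has the Bernstein–von Mises theorem and the convolution theorem of Hájek (1970) and Le Cam (1972). Both have analogues when the limit is exponential; see Ibragimov and Has'minskii (1981), Ghosal and Samanta (1995), Janssen and Ostrovski (2013) and Kleijn and Knapik (2013). The closest earlier results are those of Ghosh et al. (1994) and Ghosal et al. (1995). They showed that a centered posterior has a nonrandom limit exactly when the normalized limiting likelihood is a random translate of a fixed density, and they tested this criterion on examples. A finite-sample precursor is the description by Dynkin (1951) and Ferguson (1962) of the univariate location families that admit a sufficient reduction.

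We prove that the normal case, the exponential case and their products are the only ones. The hypothesis needed is much weaker than convergence of the posterior to a fixed shape: it is enough that one confidence set of asymptotically nonrandom shape be efficient at one level. Converses to the Bernstein–von Mises theorem and to the convolution theorem follow. In particular, none of these properties can hold unless every rate exponent is $1/2$ or $1$.

The proof studies the set of all shapes that the limiting posterior can take. Samples can be pooled, so this set is closed under multiplication. Efficiency at one level forces each member to have a single peak of a prescribed width. If the rate is faster than $n^{-1/2}$, such a peak is too narrow to move when the exponents in a product are varied. It must then sit at a corner of the support, and this leads to the exponential cone.

Section 2 describes the problem and states the main theorem. Section 3 develops the properties of the limiting posterior. Section 4 proves the inefficiency result, and Section 5 treats the efficient case and completes the proof of the theorem. We return to model (1) in Section 6 and discuss other models in Section 7. The remaining proofs are in the Appendix.

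## 2 The problem and the confidence sets

We observe $n$ i.i.d. variables from a dominated model with jointly measurable densities, indexed by $\theta\in\Theta\subset\mathbb R^d$. Fix an interior point $\theta_0$ and positive diagonal matrices $\delta_n$. We write $\theta=\theta_0+\delta_nh$ and express estimators and confidence sets in the coordinate $h$. Both may be randomized. The law of the data is $\mathbf P_{n,h}$.

Choose a prior density $\psi$ that is continuous and positive at $\theta_0$, and let $\pi_n$ be the posterior density of $h$. Throughout we make two assumptions, where $\rightsquigarrow$ denotes convergence in law.

**(I)** There is a random probability density $\pi$ such that, for every bounded sequence $h_n$, $\pi_n(h_n+\cdot)\rightsquigarrow\pi$ in $L^1(\mathbb R^d)$ under $\mathbf P_{n,h_n}$.

**(II)** There is $A=\operatorname{diag}(a_1,\dots,a_d)$, with all $a_i>0$, such that $\delta_n^{-1}\delta_{k_n}\to t^{-A}$ whenever $k_n/n\to t\in(0,\infty)$.

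Condition (I) is the locally uniform form of the posterior convergence obtained in the Ibragimov–Has'minskii theory; see Ghosal et al. (1995). It allows the shape of $\pi$ to be random. Condition (II) holds for $\delta_n=n^{-A}$, with or without logarithmic factors.

We put $a=\operatorname{tr}A$. Lebesgue measure is $|\cdot|$, and relations between sets hold up to null sets. For a density $p$ we write $p(E)=\int_Ep$. For a nonzero integrable $f\ge0$ we write $\langle f\rangle=f/\int f$.

An estimator $T_n$ is *regular*, with limit $G$, if $h_n-T_n\rightsquigarrow G$ under $\mathbf P_{n,h_n}$ for every bounded $h_n$. Confidence sets $C_n$ have *level* $\gamma\in(0,1)$ if
$$\liminf_n\mathbf P_{n,h_n}(h_n\in C_n)\ge\gamma$$
for every bounded $h_n$. Their *size* is the supremum of $\limsup_n\mathbf E_{n,h_n}|C_n|$ over the same sequences. Let $V(\gamma)$ be the infimum of the sizes of all sequences of level $\gamma$.

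### 2.1 Bootstrap

A consistent bootstrap estimates the limit law of $h-T_n$, selects a region of estimated probability $\gamma$ and places it at $T_n$. The limit law is nonrandom, so the region settles down. For an equal-tailed interval, for instance, the endpoints relative to $T_n$ converge to two quantiles of $G$, provided these are unique.

We therefore say that $C_n$ has *nonrandom shape* $B$ if $|B|<\infty$ and, for some statistics $T_n$,
$$|C_n\,\triangle\,(T_n+B)|\to0$$
in $\mathbf P_{n,h_n}$-probability for every bounded $h_n$. The definition does not refer to a resampling scheme. It covers the smoothed, parametric and $m$ out of $n$ bootstraps, subsampling and plug-in Wald sets.

Such a sequence of level $\gamma$ is *efficient* if $|B|\le V(\gamma)$. If it is not efficient, another sequence of the same level has strictly smaller asymptotic expected volume at every local parameter.

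### 2.2 The main result

**Theorem 2.1.** *Under (I) and (II) the following are equivalent.*

*(i) For some $\gamma\in(0,1)$ there is an efficient sequence of confidence sets of level $\gamma$ with nonrandom shape.*

*(ii) There is a regular estimator $T_n$ such that, for every $\gamma$, some sequence $T_n+B_\gamma$ has level $\gamma$ and is efficient.*

*(iii) (Bernstein–von Mises property.) For some statistics $T_n$, the posterior law of $h-T_n$ converges weakly, in $\mathbf P_{n,0}$-probability, to a nonrandom probability measure.*

*(iv) (Convolution property.) There is a regular estimator, with limit $G$, such that the limit of every regular estimator is $G*\nu$ for some probability measure $\nu$.*

*(v) Every $a_i$ is $1/2$ or $1$, and $\pi$ is almost surely a translate of a nonrandom density*
$$g(y,z)\propto\varphi(y)\,e^{-\lambda\cdot z}\,\mathbf 1_K(z).\tag{2}$$
*Here $y$ collects the coordinates with $a_i=1/2$ and $z$ those with $a_i=1$, $\varphi$ is a normal density, and $K$ is the convex cone generated by a basis of the $z$-space. Either group of coordinates may be empty.*

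The main implication is (i) $\Rightarrow$ (v).

## 3 The limiting posterior

Let $\bar{\mathbf P}_n$ be the law under which $h$ is uniform on $[-R_n,R_n]^d$ and the data follow $\mathbf P_{n,h}$. If $R_n\to\infty$ slowly enough, the level, size, shape or regularity of a given procedure carries over to $\bar{\mathbf P}_n$. The next two lemmas are proved in Sections A.2 and A.3.

**Lemma 3.1.** *If $R_n\to\infty$ slowly enough, then $\pi_n(h+\cdot)\rightsquigarrow\pi$ under $\bar{\mathbf P}_n$, and*
$$\bar{\mathbf E}_nF_n(h)-\bar{\mathbf E}_n\int F_n(u)\pi_n(u)\,du\to0$$
*uniformly over measurable functions $F_n$ of the parameter and the data with values in $[0,1]$.*

**Lemma 3.2.** *The random density $\pi$ has the following properties.*

**(M)** *If $U$ is drawn from $\pi$, then $\pi(U+\cdot)$ has the law of $\pi$.*

**(S)** *Let $\pi^1,\dots,\pi^k$ be independent copies of $\pi$, and let $t_1,\dots,t_k>0$ have sum $1$. Then $\prod_j\pi^j(t_j^A\,\cdot)$ is almost surely nonzero and integrable, and its normalization has the law of $\pi$.*

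These express the translation invariance and stability of limit experiments studied by Le Cam (1973) and Strasser (1985).

We call $x$ a *Lebesgue point* of $f$, with value $f(x)$, if
$$\int_D|f(x+s^Au)-f(x)|\,du\to0\qquad(s\downarrow0)$$
for every cube $D$. Almost every point is one (Section A.1). By (M), any given $h$ is almost surely a Lebesgue point of $\pi$, and $\pi(0)>0$. Thus $L(h)=\pi(h)/\pi(0)$ is well defined. Approximate limits multiply, so (S) gives
$$L(h)\overset d=\prod_{j=1}^kL^j(k^{-A}h)\tag{3}$$
jointly for finitely many $h$, where the $L^j$ are independent copies of $L$.

For $0<s<1$ let $c_s$ be the $(1-s)$-quantile of $\pi(0)$. The following version of the Neyman–Pearson argument of Pratt (1961) is proved in Section A.4.

**Proposition 3.1.** *We have $V(\gamma)=\int_0^\gamma c_s^{-1}\,ds$. If a sequence of level $\gamma$ has nonrandom shape $B$, then $\mathbf E\sup_x\pi(x+B)\ge\gamma$. If it is also efficient, then with $c=c_\gamma$, almost surely,*
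$$\{\pi>c\}\subset x+B\subset\{\pi\ge c\}\quad\text{for some }x\in\mathbb R^d.\tag{4}$$

Coordinates with the regular rate can always be split off. This parallels the decomposition of operator-stable laws by Sharpe (1969), and is proved in Section A.5.

**Proposition 3.2.** *All $a_i\ge1/2$. Let $y$ collect the coordinates with $a_i=1/2$ and $z$ the others. Then*
$$\pi(y,z)=\varphi(y-W)\,\pi'(z),$$
*where $\varphi$ is a nonrandom centered normal density, $W$ is a random vector, and $\pi'$ satisfies (M) and (S) for the $z$-block of $A$.*

## 4 Inefficiency of the bootstrap

Condition (4) concerns a single level set of $\pi$. We show that it determines the whole density.

**Proposition 4.1.** *If (4) holds almost surely for some $c>0$ and some $B$ with $0<|B|<\infty$, then statement (v) of Theorem 2.1 holds.*

We first reduce the problem. If there are no $z$-coordinates, Proposition 3.2 is the result. If both groups are present, then $\{\pi=c\}$ is null, so $\{\pi>c\}$ is a translate of $B$. Its section at $z$ has positive measure exactly when $\pi'(z)>c/\varphi(0)$. Hence $\pi'$ also satisfies a condition of the form (4).

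For the rest of this section we may thus assume that $\pi$ satisfies (M), (S) and (4), and that **all $a_i>1/2$**. We must show that $A$ is the identity and that $\pi$ is exponential on a translate of a fixed simplicial cone.

### 4.1 Products and modes

Let $\mathcal S$ be the smallest closed, translation invariant set of densities that contains $\pi$ almost surely. It is the support of the law of $\pi(\xi+\cdot)$, where $\xi$ is an independent standard normal vector. For $t>0$ put
$$\mathcal S_t=\{\kappa\,p(t^A\,\cdot):p\in\mathcal S,\ \kappa>0\}.$$
These are the possible limiting likelihoods of $tn$ observations. The next three lemmas are proved in Sections A.6–A.8.

**Lemma 4.1.** *Every member of $\mathcal S$ satisfies (4). If $f\in\mathcal S_s$, $q\in\mathcal S_t$ and $fq\ne0$, then $fq\in\mathcal S_{s+t}$.*

We say that a bounded $f$ has *mode* $m(f)$ if the uniform law on $\{f>\ell\}$ converges weakly to the point mass at $m(f)$ as $\ell\uparrow\|f\|_\infty$. Positive powers and multiples of $f$ have the same mode.

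**Lemma 4.2.** *There is $C>1$ with the following property. Every $f\in\mathcal S_t$ is bounded and has a mode, and for some $s\in[1/C,C]$ and $|b|\le C$,*
$$\{f>\ell\}\subset m(f)+t^{-A}(b+B)\subset\{f\ge\ell\},\qquad \ell=e^{-s}\|f\|_\infty=ct^a\!\int f.\tag{5}$$
*If $f_k\in\mathcal S_{t_k}$, $t_k\to t>0$ and $f_k\to f\ne0$ in $L^1$, then $f\in\mathcal S_t$ and $m(f_k)\to m(f)$.*

It follows that there are a centered cube $D$ and constants $\eta,M>0$ such that
$$\langle f\rangle\le Mt^a,\qquad\langle f\rangle\big(m(f)+t^{-A}D\big)\ge\eta\qquad(f\in\mathcal S_t).\tag{6}$$
Conversely, mass cannot gather far from the mode.

**Lemma 4.3.** *For every $\varepsilon>0$ and bounded set $E$ there is $R$ such that, for all $t>0$ and $f\in\mathcal S_t$,*
$$\langle f\rangle(x+t^{-A}E)\ge\varepsilon\quad\Longrightarrow\quad|t^A(x-m(f))|\le R.$$

### 4.2 Rigidity of the mode

The next lemma is the central step. It is the only place where $a_i>1/2$ enters directly.

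**Lemma 4.4.** *If $f\in\mathcal S_s$, $q\in\mathcal S_t$ and $fq\ne0$, then $m(fq^2)=m(fq)$.*

**Proof:** Let $N$ be a large power of $2$. Put $r_j=f^Nq^j\in\mathcal S_{Ns+jt}$ and $\Lambda(j)=\log\int r_j$. The functions $f$ and $q$ are bounded and integrable, and they are bounded away from zero on a common set of positive measure. Hence $|\Lambda(j)|=O(N)$ for $1\le j\le3N$. By Hölder's inequality $\Lambda$ is convex. Its increments on $[N,2N]$ are therefore nondecreasing and lie in an interval $[-J,J]$, with $J>0$ independent of $N$.

For a dyadic subinterval $I=[j,j+2l]$ of $[N,2N]$, with $l\ge1$, put
$$e(I)=\tfrac12\{\Lambda(j)+\Lambda(j+2l)\}-\Lambda(j+l).$$
Let $\omega(I)$ be the last increment of $\Lambda$ in $I$ minus the first. Then $e(I)\le l\,\omega(I)/2$.

Call $I$ bad if $e(I)>J$. No interval with $l=1$ is bad. A bad interval has $\omega(I)>2J/l$, and the $\omega(I)$ of nonoverlapping intervals add up to at most $2J$. So for each $l$ there are at most $\min(l,N/l)$ bad intervals, and there are $O(\sqrt N)$ in all. Repeated bisection of bad intervals splits $[N,2N]$ into $O(\sqrt N)$ intervals that are not bad.

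On each of these,
$$\langle r_{j+l}\rangle\le e^J\big(\langle r_j\rangle\langle r_{j+2l}\rangle\big)^{1/2}.$$
By (6), $\langle r_{j+l}\rangle$ gives mass at least $\eta$ to $m(r_{j+l})+N^{-A}D'$, where the cube $D'$ does not depend on $N$. By the Cauchy–Schwarz inequality, $\langle r_j\rangle$ and $\langle r_{j+2l}\rangle$ each give this set mass at least $\eta^2e^{-2J}$. Lemma 4.3 then bounds $|N^A(m(r_j)-m(r_{j+2l}))|$ by a constant.

Now $r_N=(fq)^N$ and $r_{2N}=(fq^2)^N$. Summing over the intervals gives
$$\big|N^A\big(m(fq^2)-m(fq)\big)\big|=O(\sqrt N).$$
As every $a_i>1/2$, letting $N\to\infty$ proves the lemma. $\square$

Three consequences are proved in Sections A.9–A.11. The first says that the mode of one factor becomes the mode of the product. The second shows that $\log\pi$ is asymptotically linear near a typical point. The third produces an exponential function in $\mathcal S_t$.

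**Lemma 4.5.** *Let $f\in\mathcal S_s$ and $q\in\mathcal S_t$. Suppose that $x=m(q)$ is a Lebesgue point of $f$ with $f(x)>0$. Then $fq\ne0$, $m(fq)=x$, and $f\le f(x)$ almost everywhere on $\{q>0\}$.*

**Lemma 4.6.** *There is a vector $\lambda$, satisfying $\lambda\cdot t^Au=t\lambda\cdot u$, such that $L(k^{-A}u)^k\to e^{-\lambda\cdot u}$ in probability for every $u$. If $q\in\mathcal S_t$ has mode $0$, then $\lambda\cdot u\ge0$ on $\{q>0\}$, and for each $s>0$ the function $q(u)e^{-s\lambda\cdot u}$ belongs to $\mathcal S_{s+t}$ and has mode $0$.*

**Lemma 4.7.** *We have $\lambda\ne0$, and there is a set $K\subset\{\lambda\cdot u\ge0\}$ with the following properties.*

*(i) For every $t>0$, the function $\mathbf 1_K(u)e^{-t\lambda\cdot u}$ belongs to $\mathcal S_t$ and has mode $0$.*

*(ii) If $f\in\mathcal S_t$, then $f\mathbf 1_{x+K}$ is zero or belongs to $\mathcal S_t$. If $x$ is a Lebesgue point of $f$ with $f(x)>0$, it is nonzero and has mode $x$.*

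### 4.3 The exponential cone

**Proof of Proposition 4.1:** *Step 1: the set $B$.* Suppose that $f=\mathbf 1_Fe^{-\lambda\cdot u}$ belongs to $\mathcal S_1$. By (5), $F\cap\{\lambda\cdot u<\sigma'\}=x'+B$ for some $\sigma'$ and $x'$. The high level sets of $f$ are then those of $\mathbf 1_{x'+B}e^{-\lambda\cdot u}$. Thus $m(f)-x'$ is the mode of $\mathbf 1_Be^{-\lambda\cdot u}$, which does not depend on $F$. After translating $B$ we may take it to be $0$.

Let $\sigma$ be the essential supremum of $\lambda\cdot u$ on $B$. By scaling, whenever $\mathbf 1_Fe^{-t\lambda\cdot u}$ belongs to $\mathcal S_t$ and has mode $x$,
$$F\cap\{t\lambda\cdot(u-x)<\sigma\}=x+t^{-A}B.\tag{7}$$
This applies to $F=K$, with $x=0$ and every $t$. In particular $0<\sigma<\infty$.

By Lemma 4.7 it also applies, for every $t$, to any nonnull set $F=K\cap(w+K)$. The mode $x$ does not depend on $t$. Comparing the two identities and letting $t\downarrow0$ gives
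$$K\cap(w+K)=x+K.\tag{8}$$
For almost every $w\in K$, Lemma 4.7(ii) shows that $x=w$.

*Step 2: the set $K$.* The set $\Gamma=\{w:w+K\subset K\}$ is a closed additive semigroup. By Step 1 it contains almost every point of $K$. Hence the group $\Gamma-\Gamma$ has positive measure and equals $\mathbb R^d$. It follows that $K\cap(w+K)$ is never null. Also $\Gamma\cap(-\Gamma)=\{0\}$, since $w+K=K$ would give $\mathbf 1_Ke^{-\lambda\cdot u}$ the two modes $0$ and $w$.

Write $w\le w'$ when $w'-w\in\Gamma$. The point $x$ in (8) is the least upper bound of $0$ and $w$, so $\mathbb R^d$ is a lattice-ordered group. In such a group $kw\ge0$ implies $w\ge0$. Therefore $\Gamma$ is a closed convex cone, and by Yudin's theorem it is generated by a basis (Section A.1). This step is a measurable version of the classical description of simplices by intersections of translates; compare Rogers and Shephard (1957).

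By Fubini's theorem, $w+\Gamma\subset K$ for almost every $w\in K$. Such points accumulate at the mode $0$, so we may take $K=\Gamma$. Now (7) says that $B$ is the simplex $K\cap\{\lambda\cdot u<\sigma\}$ and that $t^{-A}B=B/t$. Here $\lambda$ is positive on $K\setminus\{0\}$, because $|B|<\infty$. Thus $A$ is the identity.

*Step 3: $\pi$ is exponential on its support.* Almost surely, $f=\pi\mathbf 1_K$ belongs to $\mathcal S_1$ and has mode $0$. Lemma 4.5 and the Lebesgue point property give $\|f\|_\infty=\pi(0)$.

Consider (5) for this $f$. The set $b+B$ lies in $K$, so $b\in K$. Its closure contains the mode $0$, so $-b\in K$. Hence $b=0$. For almost every $u\in B$ we conclude that
$$0\le-\log L(u)\le C\quad\text{almost surely}.$$
By (3), this variable is a sum of $k$ i.i.d. terms, which must lie in $[0,C/k]$. Its variance is at most $C^2/k$ for all $k$, so it is constant. By Lemma 4.6 the constant is $\lambda\cdot u$.

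Put $F=\{\pi>0\}$. By (M) and Fubini's theorem, almost surely
$$\mathbf 1_F\,\pi(\cdot+u)=e^{-\lambda\cdot u}\pi$$
for almost every $u\in B$. The set of $u$ satisfying this identity is closed under limits and sums, so it contains $K$. Any two points have an open set of common upper bounds. It follows that $\pi\propto\mathbf 1_Fe^{-\lambda\cdot u}$.

*Step 4: the support is one cone.* Let $F^*=\{w:w+K\subset F\}$. This set is increasing for our order. It equals $F$ up to a null set, by Step 3 and the Lebesgue density theorem.

Take $w,w'\in F^*$ and let $v=w\wedge w'$. Suppose first that $\lambda\cdot(w-v)<\sigma$ and $\lambda\cdot(w'-v)<\sigma$. Apply (7) with $t=1$ to $F\cap(v+K)$, and let $x$ be the mode. Then $x\ge v$. Almost all points slightly above $w$ or $w'$ belong to the left side of (7), so $x\le w$ and $x\le w'$. Hence $x=v$, and $v\in F^*$.

For general $w,w'\in F^*$, put $\bar w=w\vee w'$ and
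$$w_{ij}=\bar w-\frac iN(\bar w-w)-\frac jN(\bar w-w'),\qquad0\le i,j\le N.$$
The points $w_{i0}$ and $w_{0j}$ are in $F^*$, and $w_{ij}=w_{i-1,j}\wedge w_{i,j-1}$. For large $N$, induction gives $w\wedge w'=w_{NN}\in F^*$.

Finally, (7) shows that $x=m(\pi)$ belongs to $F^*$ and minimizes $\lambda\cdot u$ there. For any $w\in F^*$ we have $x\wedge w\in F^*$, and therefore $x\wedge w=x$. So $F^*=x+K$. $\square$

## 5 Efficient procedures

We now turn to the models in which a point estimator is enough.

**Proposition 5.1.** *Statement (v) of Theorem 2.1 implies (ii), (iii) and (iv).*

**Proof:** Write $\pi=g(\cdot-X)$. By (M), $-X$ has density $g$. Let $T_n$ minimize $\|\pi_n-g(\cdot-x)\|_1$ over $x$, to within $1/n$. The map $x\mapsto g(\cdot-x)$ is a homeomorphism onto a closed subset of $L^1$. So (I) gives $T_n-h_n\rightsquigarrow X$ and $\|\pi_n-g(\cdot-T_n)\|_1\to0$ in probability. This proves (iii) and shows that $T_n$ is regular with limit $g$.

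The sets $\{g=c\}$, $c>0$, are null. Hence the convex set $B_\gamma=\{g>c_\gamma\}$ has probability $\gamma$ and volume $V(\gamma)$, which proves (ii).

Let $S_n$ be any regular estimator. Under $\bar{\mathbf P}_n$, the difference $T_n-S_n$ is tight, with some subsequential limit $\nu$. The posterior law of $h-S_n$ is asymptotically $g$ shifted by $T_n-S_n$. By Lemma 3.1 the limit of $S_n$ is $g*\nu$, which proves (iv). $\square$

The converse step is proved in Section A.12. Its first part is the necessary condition of Ghosh et al. (1994).

**Proposition 5.2.** *If (iii) or (iv) holds, then $\pi$ is almost surely a translate of a nonrandom density.*

**Proof of Theorem 2.1:** Clearly (ii) implies (i). By Proposition 3.1, (i) implies (4). By Proposition 5.2, so do (iii) and (iv): if $\pi$ is a translate of $g$, take $B=\{g>c\}$ with $c$ small. Proposition 4.1 then gives (v), and Proposition 5.1 closes the cycle. $\square$

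## 6 The change-point model

Consider (1) with $\alpha_0$, $\beta_0$ and the laws of $Z$ and $\epsilon$ held fixed. The change-point ranges over a compact interval with $\zeta_0$ in its interior. We assume that the density $f_Z$ of $Z$ is continuous and positive there, and we use the uniform prior. The error law is arbitrary. The following standard fact is verified in Section A.13.

**Proposition 6.1.** *Conditions (I) and (II) hold with $\delta_n=1/n$, and $\pi$ is constant between the points of a Poisson process of rate $f_Z(\zeta_0)$.*

Such a step function is not of the form (2).

**Corollary 6.1.** *In model (1), every sequence of confidence sets of level $\gamma$ with nonrandom shape $B$ has $|B|>V(\gamma)$. This holds for every $\gamma$, every estimator and every resampling scheme. Moreover, no estimator of the change-point has the convolution property.*

The loss can be large. Let $f_Z(\zeta_0)=1$, $\beta_0-\alpha_0=2$ and $\epsilon\sim\mathrm{Unif}(-1,1)$. Then $\pi$ is uniform on the Poisson gap containing $0$, whose length $H$ has density $le^{-l}$. Proposition 3.1 gives
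$$\gamma\le\mathbf E\min(1,|B|/H)=1-e^{-|B|},\qquad V(\gamma)=\mathbf E\big(H\mathbf 1_{H\le l_\gamma}\big),$$
where $l_\gamma$ is the $\gamma$-quantile of $H$. The table shows the resulting lengths in units of $1/n$.

| Level | Lower bound for any nonrandom shape | $V(\gamma)$ |
|---|---|---|
| 0.90 | 2.30 | 1.49 |
| 0.95 | 3.00 | 1.70 |
| 0.99 | 4.61 | 1.92 |

The ratio tends to infinity as $\gamma\to1$. Even the whole gap, which always covers, has expected length only $2$.

## 7 More general nonregular models

Once (I) and (II) are known, Theorem 2.1 often requires no further computation. If some $a_i\notin\{1/2,1\}$, all five statements fail. Such rates occur for the cusps and singularities in Ibragimov and Has'minskii (1981, Chapter VI). If the limiting likelihood is everywhere positive, as in threshold regression with normal errors, they fail unless the limit is normal.

In regression with one-sided errors the limiting likelihood is exponential on a random polyhedron; see Hirano and Porter (2003) and Chernozhukov and Hong (2004). The statements fail as soon as that polyhedron has more than $d$ facets with positive probability.

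Local uniformity cannot be dropped from (I). Suppose an observation equals $\operatorname{sign}\theta$ with probability $|\theta|^s$ and is $0$ otherwise. At $\theta_0=0$ the posterior density of $n^{1/s}\theta$ tends to $\langle e^{-|h|^s}\rangle$, for any $s>0$. Other limits also occur at boundary points of $\Theta$ (Bochkina and Green, 2014).

The theorem has two limitations. First, it concerns finite-dimensional models, and the smaller sets constructed in Section A.4 use the likelihood and the law of $\pi$. In (1) this means that they use the error law. We do not study its estimation, for which see Yu (2015). Second, the theorem does not apply to sets obtained by inverting a bootstrapped likelihood ratio, since their shape may remain random. It shows that, outside the class (2), an efficient procedure must have this randomness.

## A Appendix

### A.1 Results used from the literature

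1. For a locally integrable function, almost every point is a Lebesgue point for the dilations $s^A$ (Stein, 1993, Chapter I).
2. Let $f_y$ be probability densities with $y\mapsto\sqrt{f_y}$ differentiable in $L^2$ at the interior point $0$. Under $f_0$, the log likelihood ratio of $k$ observations at $y/\sqrt k$ is $y\cdot\Delta_k-y^\top\mathcal Iy/2+o_P(1)$. Here $\mathcal I$ is the Fisher information and $\Delta_k\rightsquigarrow N(0,\mathcal I)$ (van der Vaart, 1998, Theorem 7.2).
3. In a lattice-ordered group, $kw\ge0$ for a positive integer $k$ implies $w\ge0$ (Birkhoff, 1967, Chapter XIII).
4. (Yudin's theorem.) A closed convex cone that makes $\mathbb R^d$ a vector lattice is generated by a basis (Aliprantis and Tourky, 2007, Chapter 3).

### A.2 Proof of Lemma 3.1

Put $\psi_n(h)=\psi(\theta_0+\delta_nh)/\psi(\theta_0)$, and let $p_{n,h}$ be the density of the sample. By Bayes' formula, $\psi_n(h)p_{n,h}\pi_n(u)$ is symmetric in $(h,u)$. So for $Q=[-R,R]^d$,
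$$\int_Q\psi_n(h)\,\mathbf E_{n,h}\big[F_n(h)\pi_n(Q)\big]\,dh=\int_Q\psi_n(h)\,\mathbf E_{n,h}\int_QF_n(u)\pi_n(u)\,du\,dh.$$
Divide by $|Q|$. For fixed $R$, $\psi_n\to1$ uniformly on $Q$. Replace $\pi_n(Q)$ by $1$ on the left, and extend the inner integral on the right to $\mathbb R^d$. By (I), each change costs asymptotically at most
$$|Q|^{-1}\int_Q\mathbf E\,\pi(Q^c-h)\,dh,$$
which tends to $0$ as $R\to\infty$. These bounds do not depend on $F_n$, and (I) is uniform over $h\in Q$. A diagonal argument finishes the proof. $\square$

### A.3 Proof of Lemma 3.2

For continuous $\Phi:L^1\to[0,1]$, apply Lemma 3.1 to $F_n(h)=\Phi(\pi_n(h+\cdot))$. The functional $p\mapsto\int\Phi(p(u+\cdot))p(u)\,du$ is continuous and translation invariant. Passing to the limit gives (M).

For (S), split the sample into groups of sizes $n_j\sim t_jn$, with posteriors $\pi^j_{n_j}$. Wherever $\psi_n>0$,
$$\pi_n(h)=\kappa_n\,\psi_n(h)^{1-k}\prod_j\pi^j_{n_j}(\delta_{n_j}^{-1}\delta_nh)$$
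for a random constant $\kappa_n$. The $k+1$ posteriors are jointly tight under $\mathbf P_{n,0}$. Along a subsequence, by Skorohod's representation, they converge almost surely in $L^1$.

The product then converges locally in measure to $\prod_j\pi^j(t_j^Ah)$. This function is nonzero, since by (M) each factor has a positive value at the Lebesgue point $0$. The left side also has a nonzero limit. Hence $\kappa_n$ converges in $(0,\infty)$, and (S) follows. $\square$

### A.4 Proof of Proposition 3.1

Put $c=c_\gamma$ and $V_0=\int_0^\gamma c_s^{-1}ds$. By (M),
$$\mathbf E\int(\pi-c)_+=\mathbf E\big(1-c/\pi(0)\big)_+=\gamma-cV_0.\tag{9}$$
We always have $\pi_n(C_n)\le c|C_n|+\int(\pi_n-c)_+$. If $C_n$ has level $\gamma$, Lemma 3.1 gives $\liminf\bar{\mathbf E}_n\pi_n(C_n)\ge\gamma$. Its size is therefore at least $V_0$.

For the reverse inequality fix $\varepsilon>0$. Approximating a randomized threshold rule at a level slightly above $\gamma$, we find a Lipschitz $\chi:[0,\infty)\to[0,1]$, vanishing near $0$, such that
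$$\mathbf E\chi(\pi(0))>\gamma,\qquad\mathbf E\int\chi(\pi)=\mathbf E\frac{\chi(\pi(0))}{\pi(0)}<V_0+\varepsilon.$$
Take independent uniform variables $U_1$ on $[0,1]^d$ and $U_2$ on $[0,1]$, and let
$$C_n=\{h:\chi(\pi_n(h+s^AU_1))>U_2\}.$$
By (I), its expected volume tends to $\mathbf E\int\chi(\pi)$ and its coverage tends to $\mathbf E\chi(\pi(s^AU_1))$. The latter exceeds $\gamma$ for small $s$. Thus $V(\gamma)=V_0$.

Now let $C_n$ have level $\gamma$ and nonrandom shape $B$. For every $N$,
$$\pi_n(C_n)\le\sup_x\pi_n(x+B)+\min\{1,N|C_n\triangle(T_n+B)|\}+\int(\pi_n-N)_+.$$
Hence $\mathbf E\sup_x\pi(x+B)\ge\gamma$, and in particular $|B|>0$. For a density $p$ define
$$\Delta(p)=\int(p-c)_++c|B|-\sup_xp(x+B).\tag{10}$$
The supremum is attained, because $p(x+B)$ is continuous in $x$ and vanishes at infinity. We have $\Delta(p)\ge0$, with equality exactly when $p$ satisfies (4). By (9), $\mathbf E\Delta(\pi)\le c(|B|-V(\gamma))$. This proves the last assertion. $\square$

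### A.5 Proof of Proposition 3.2

Consider the densities $f_h=\pi(\cdot+h)$ with respect to the product of the law of $\pi$ and Lebesgue measure. By (M), the likelihood ratios of this model under $f_0$ have the same finite-dimensional laws as $L$. The affinity
$$\rho(h)=\mathbf E\int\sqrt{\pi(u)\pi(u+h)}\,du=\mathbf E\sqrt{L(h)}$$
is continuous, even and positive definite. So it is the characteristic function of a law $\mu$.

By (3), $\mu$ is infinitely divisible and $\rho(t^Ah)=\rho(h)^t$. On the $i$-th axis this gives $\rho(se_i)=\exp(-b_i|s|^{1/a_i})$. Here $b_i>0$, since a density cannot be periodic. Hence $a_i\ge1/2$.

The $i$-th marginal of $\mu$ is normal if $a_i=1/2$, and otherwise it has no normal component. In the Lévy–Khintchine formula for $\mu$, the covariance therefore involves only the $y$-coordinates and the Lévy measure only the $z$-coordinates. Thus
$$\rho(y,z)=\rho(y,0)\rho(0,z).\tag{11}$$

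Since $\rho(y,0)$ is smooth, $y\mapsto\sqrt{f_{(y,0)}}$ is differentiable in $L^2$. By (3) and result 2 of Section A.1, $\log L(y,0)$ is a random linear function minus $y^\top\mathcal Iy/2$.

Let $\pi'$ be the $z$-marginal of $\pi$. By (M) and Fubini's theorem, almost every nonzero section $\pi(\cdot,z)$ has this log-quadratic form. Sections are integrable, so $\mathcal I$ is positive definite. Thus
$$\pi(y,z)=\varphi(y-W(z))\pi'(z),$$
where $\varphi$ is the $N(0,\mathcal I^{-1})$ density.

Integrating out the normal factor gives $\rho(\cdot,z)=\rho(\cdot,0)*\nu_z$. Here $\nu_z$ is the image of the measure $\sqrt{\pi'(z')\pi'(z'+z)}\,dz'\,d\mathbf P$ under $W(z'+z)-W(z')$. The Gaussian function $\rho(\cdot,0)$ has a nonvanishing Fourier transform, so (11) forces $\nu_z$ to be concentrated at $0$. Hence $W(\cdot)$ is almost surely constant almost everywhere on $\{\pi'>0\}$. Properties (M) and (S) pass to $\pi'$ by taking marginals of the factorized densities. $\square$

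### A.6 Proof of Lemma 4.1

The functional (10) is continuous and translation invariant, so it vanishes on $\mathcal S$.

Fix $t_1,\dots,t_k>0$ with sum $1$. Call $(p_1,\dots,p_k)$ good if $\prod_jp_j(t_j^A\,\cdot)$ is zero or belongs to $\mathcal S_1$. By (S) and (M), almost surely the tuple $(\pi^j(u_j+\cdot))_j$ is good for almost all $(u_j)$ with every $\pi^j(u_j)>0$.

Substitute $u_j=x_j+t_j^Au$. Changing $u$ only translates the product. If the product formed from $(\pi^j(x_j+\cdot))_j$ is nonzero, the positivity condition holds for a set of $u$ of positive measure. So by Fubini's theorem that tuple is good for almost all $(x_j)$. Good tuples are therefore dense in $\mathcal S^k$.

Take $k=3$ and $t_j=1/3$, and let $F$ be the nonzero product of a good triple. By (4), $F\ge c\int F$ on a set of measure $|B|$. By Hölder's inequality, $\int F^{1/3}\le3^a$. Hence $\int F$ is bounded by a constant. Letting the triple tend to $(p,p,p)$, Fatou's lemma shows that $\mathcal S$ is bounded in $L^3$.

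On $\mathcal S$, convergence in $L^1$ thus implies convergence in $L^2$, and products of two factors are continuous in $L^1$. So every pair is good. Rescaling gives the lemma. $\square$

### A.7 Proof of Lemma 4.2

By scaling we may take $t=1$ and $f=p\in\mathcal S$. Since $p^k\in\mathcal S_k$, there is a set $B_k=x_k+k^{-A}B$ with
$$\{p>\ell_k\}\subset B_k\subset\{p\ge\ell_k\},\qquad\ell_k^k=ck^a\int p^k.\tag{12}$$
We have $\ell_1=c$ and $\ell_k\to\|p\|_\infty$. The $\ell_k$ are nondecreasing because $|B_k|$ is strictly decreasing. From $\int p^k\ge\ell_j^k|B_j|$ we obtain
$$(\ell_j/\ell_k)^k\le(j/k)^a/(c|B|).\tag{13}$$

Take $j=2k$ in (13) and multiply the bounds for $k=1,2,4,\dots$. This gives $\|p\|_\infty/c\le\{2^a/(c|B|)\}^2$. Next take $j=1$ and a fixed $k_0$ with $c|B|k_0^a\ge2$. This gives $\|p\|_\infty/c\ge2^{1/k_0}$. Applying both bounds to the rescaled $p^k$, we find $C>1$ such that
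$$\frac1{Ck}\le\log\frac{\|p\|_\infty}{\ell_k}\le\frac Ck.$$

Fix an integer $r>C^2$. If $rk\le j\le r^2k$, then $\ell_j>\ell_k$ and so $B_j\subset B_k$. That is,
$$k^A(x_j-x_k)+(j/k)^{-A}B\subset B.$$
As $0<|B|<\infty$, this bounds $|k^A(x_j-x_k)|$ by a constant. Hence $x_{r^i}$ converges to a point $x$. Summing a geometric series, and enlarging $C$, we get
$$|k^A(x_k-x)|\le C\tag{14}$$
for all $k$ and every choice of $x_k$ satisfying (12).

If $\ell_k\le\ell<\ell_{k+1}$, then $B_{k+1}\subset\{p>\ell\}\subset B_k$. Since $|B_{k+1}|/|B_k|\to1$, the point $x$ is the mode. This proves (5).

Finally let $p_i\to p$ in $\mathcal S$. By uniform boundedness, $p_i^k\to p^k$ in $L^1$. The points $x_k(p_i)$ stay bounded as $i\to\infty$, and their limit points satisfy (12) for $p$. By (14),
$$\limsup_i|k^A(m(p_i)-m(p))|\le2C$$
for every $k$. So $m(p_i)\to m(p)$. The case of varying $t_k$ follows by rescaling. $\square$

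### A.8 Proof of Lemma 4.3

We may take $t=1$, $x=0$ and $f\in\mathcal S$. Fix $q\in\mathcal S$ for which $0$ is a Lebesgue point with $q(0)>0$. Write $q_s=q(s^A\,\cdot)$ for $s>0$, and $q_0\equiv q(0)$.

Since $f\le M$ and $f(E)\ge\varepsilon$, there is $s_0>0$, independent of $f$, such that $\int fq_s\ge\varepsilon q(0)/2$ for $s\le s_0$. The densities $f_s=\langle fq_s\rangle\in\mathcal S_{1+s}$ then satisfy
$$f_s\le C_1\min(f,q_s),$$
with $C_1$ independent of $f$. They depend continuously on $s\in[0,s_0]$. So $m(f_s)$ traces a continuous path starting at $m(f)$.

By (6), every point $w$ of the path has $f(w+D)\ge\eta/C_1$. At most $C_1/\eta$ such cubes can be disjoint, so the diameter of the path is bounded by a constant. Its endpoint $w$ satisfies $\int_{w+D}q_{s_0}\ge\eta/C_1$. As $q_{s_0}$ is a fixed integrable function, the endpoint is bounded too. $\square$

### A.9 Proof of Lemma 4.5

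By (6), $\langle q^k\rangle$ is at most $M(kt)^a$ and has mass at least $\eta$ on $E_k=x+(kt)^{-A}D$. Since $x$ is a Lebesgue point,
$$\int_{E_k}f\langle q^k\rangle\ge\eta f(x)-o(1).$$
Hence $fq\ne0$. As $f$ is bounded, $\langle fq^k\rangle(E_k)$ stays away from zero, and Lemma 4.3 gives $m(fq^k)\to x$. By Lemma 4.4, $m(fq^k)=m(fq)$ when $k$ is a power of $2$. So $m(fq)=x$.

The same conclusion applies to $f^k$ in place of $f$. By (5), $f^kq\ge e^{-C}\|f^kq\|_\infty$ on a set $x+(ks+t)^{-A}(b+B)$ with $|b|\le C$. Given $\varepsilon>0$, for large $k$ a nonnull part of this set has $f\le f(x)+\varepsilon$. Therefore
$$f^kq\le e^C(f(x)+\varepsilon)^k\|q\|_\infty\quad\text{almost everywhere}.$$
Take $k$-th roots, and let $k\to\infty$ and $\varepsilon\downarrow0$. $\square$

### A.10 Proof of Lemma 4.6

Apply Lemma 4.5 to $\pi$ and any $q\in\mathcal S$ with mode $0$. It shows that $L(u)\le1$ almost surely, for all $u$ in a set of positive measure. For such $u$, the function $\Phi(s)=-\log\mathbf EL(u)^s$ is nonnegative and concave on $(0,\infty)$. It is finite because $\rho(u)>0$. Hence $\Phi(s)/s$ has a finite limit $\lambda(u)$ as $s\to\infty$. By (3),
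$$\mathbf EL(k^{-A}u)^{ks}=e^{-\Phi(ks)/k}\to e^{-s\lambda(u)}.$$
Taking $s=1,2$ shows that $L(k^{-A}u)^k\to e^{-\lambda(u)}$ in probability.

Consider the set of all $u$ for which such a constant positive limit exists. Represent $L(h)$ as $\pi(U+h)/\pi(U)$, with $U$ drawn from $\pi$. The law of $(\pi,U+h)$ tends in total variation to that of $(\pi,U)$ as $h\to0$. Multiplying and inverting ratios therefore shows that this set is a group, on which $\lambda(\cdot)$ is additive.

The group has positive measure, so it is $\mathbb R^d$. A measurable additive function is linear, so $\lambda(u)=\lambda\cdot u$. Replacing $k$ by $2k$ gives $\lambda\cdot2^Au=2\lambda\cdot u$. Thus $\lambda_i=0$ unless $a_i=1$, which is the stated homogeneity.

For the second assertion we may take $s=1$, by scaling. Choose a realization of $\pi$ and a subsequence along which $f_k(u)=L(k^{-A}u)^k$ tends to $e^{-\lambda\cdot u}$ almost everywhere. Each $f_k$ is in $\mathcal S_1$ and has value $1$ at the Lebesgue point $0$. By Lemma 4.5, $f_kq\in\mathcal S_{1+t}$ has mode $0$, and $f_kq\le q$. Dominated convergence and Lemma 4.2 finish the proof. $\square$

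### A.11 Proof of Lemma 4.7

Take $f\in\mathcal S_1$ with mode $0$ and $\|f\|_\infty=1$. For $k$ a power of $2$ let $f_k=f(k^{-A}\,\cdot)^k\in\mathcal S_1$. By (5), $e^{-C}/c\le\int f_k\le1/c$. We first show that $(f_k)$ is relatively compact in $L^1$.

Applying (5) to $f^j$ gives
$$\{f_k>\tau_j\}\subset E_j\subset\{f_k\ge\tau_j\},\qquad E_j=(k/j)^A(b_j+B),$$
where $|b_j|\le C$, the $\tau_j$ are nondecreasing and $\tau_j\le e^{-k/(Cj)}$. Write $f_k=\int_0^1\mathbf 1_{\{f_k>\tau\}}d\tau$, fix a power of two $N$, and for $k>N$ split the integral into three parts.

- The part $\tau>\tau_{Nk}$ has norm at most $N^{-a}|B|$.
- The part $\tau<\tau_{k/N}$ has norm at most $\tau_{k/N}^{1/2}\int f_k^{1/2}\le e^{-N/(2C)}2^a/c$, because $f_k^{1/2}=f_{k/2}(2^{-A}\,\cdot)$.
- In the remaining part, replace $\{f_k>\tau\}$ by $E_j$ when $\tau_j<\tau<\tau_{j+1}$. The error is at most $\max_j(|E_j|-|E_{j+1}|)$, which tends to $0$ as $k\to\infty$.

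After this replacement the last part lies in the convex hull of $0$ and the indicators of $r^A(b+B)$, with $1/N\le r\le N$ and $|b|\le C$. These functions form a compact set, so their closed convex hull is compact. As $N$ is arbitrary, $(f_k)$ is relatively compact.

Let $q\le1$ be a subsequential limit and put $K=\{q>0\}$. For $j$ a power of $2$, the functions $f_k^{1/j}=f_{k/j}(j^{-A}\,\cdot)$ are also relatively compact. They therefore converge in $L^1$ to $q^{1/j}$ along the subsequence. Hence $q^{1/j}\in\mathcal S_{1/j}$, with mode $0$, and $q^{1/j}\uparrow\mathbf 1_K$ as $j\to\infty$.

By Lemma 4.6, $\lambda\cdot u\ge0$ on $K$, and $q^{1/j}e^{-t\lambda\cdot u}$ lies in $\mathcal S_{t+1/j}$ with mode $0$. This function is at most $1$, so by (5) its integral is at most $1/(ct^a)$. Monotone convergence and Lemma 4.2 give (i). If $\lambda$ were zero, the same bound would give $|K|\le1/(ct^a)$ for all $t$, which is impossible.

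For (ii), apply Lemmas 4.1 and 4.5 to the product of the given $f$ with $q^{1/j}(\cdot-x)$, and let $j\to\infty$. $\square$

### A.12 Proof of Proposition 5.2

Suppose (iii) holds with limit $G$. The Prokhorov distance from a density to the closed set of translates of $G$ is continuous on $L^1$. By (I) it vanishes at $\pi$ almost surely.

Suppose now that (iv) holds for an estimator $T_n$ with limit $G$. Let $f(u)$ be a continuous periodic function of $\xi\cdot u$, where $\xi\ne0$. For a probability measure $p$ put
$$M_f(p)=\max_x\int f(u-x)\,p(du).$$
Draw $S_n$ from the density proportional to
$$\exp\Big\{\beta\int f(u-x)\pi_n(u)\,du\Big\}\,(\pi_n*\varphi_0)(x),$$
where $\varphi_0$ is the standard normal density. This is a continuous, translation equivariant function of $\pi_n$, so $S_n$ is regular. By (M), the mean of $f$ under its limit law tends to $\mathbf EM_f(\pi)$ as $\beta\to\infty$. The mean of $f$ under any $G*\nu$ is at most $M_f(G)$. Hence
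$$\mathbf EM_f(\pi)\le M_f(G).\tag{15}$$

Under $\bar{\mathbf P}_n$ the densities $\pi_n(T_n+\cdot)$ are tight. A subsequential limit $\mu$ is a translate of a copy of $\pi$, and $\mathbf E\mu=G$ by Lemma 3.1. By (15), a nonrandom point $x$ that attains $M_f(G)$ almost surely attains $M_f(\mu)$.

With $f(u)=\cos(\xi\cdot u)$, inequality (15) reads $\mathbf E|\hat\mu(\xi)|\le|\mathbf E\hat\mu(\xi)|$, where hats denote characteristic functions. If $\hat G(\xi)=0$, then $\hat\mu(\xi)=0$ almost surely. Otherwise $\hat\mu(\xi)=r(\xi)\hat G(\xi)$, with $r(\xi)\ge0$ and $\mathbf Er(\xi)=1$.

In the latter case take an integer $N$ so large that $\hat G(\xi/N)\ne0$, and use
$$f(u)=\cos(\xi\cdot u+\vartheta)+\cos(\xi\cdot u/N).$$
At the common maximizer $x$, the first-order condition in $\tau=\xi\cdot x$ is
$$r(\xi)|\hat G(\xi)|\sin(\tau-\vartheta-\phi_1)+N^{-1}r(\xi/N)|\hat G(\xi/N)|\sin(\tau/N-\phi_2)=0,$$
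where $\phi_1,\phi_2$ are the arguments of $\hat G(\xi)$ and $\hat G(\xi/N)$. Both sines can vanish only for countably many $\vartheta$, and we choose another value. Taking expectations shows that the two nonrandom coefficients are opposite, and hence nonzero. So $r(\xi)=r(\xi/N)$ almost surely. The right side tends to $1$ as $N\to\infty$.

Thus $\hat\mu(\xi)=\hat G(\xi)$ almost surely for each $\xi$, and $\mu=G$ almost surely. $\square$

### A.13 Proof of Proposition 6.1

Let the true change-point be $\zeta_n=\zeta_0+h_n/n$. Number the gaps between design points by $j\in\mathbb Z$, with $\zeta_n$ in gap $0$. On gap $j$ the likelihood ratio with respect to $\zeta_n$ is a constant $L_j$. It is a product of $|j|$ i.i.d. one-observation likelihood ratios, and the sequence $(L_j)$ can be taken independent of the design. We have $\mathbf E\sqrt{L_j}=r^{|j|}$, where $r<1$ is the Hellinger affinity between the laws of $\alpha_0+\epsilon$ and $\beta_0+\epsilon$.

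Let $H_{n,j}$ be $n$ times the length of the part of gap $j$ inside the parameter interval. As $f_Z$ is bounded below there, $\mathbf EH_{n,j}\le C_1$ for a constant $C_1$. Hence
$$\mathbf E\Big(\sum_{|j|>J}L_jH_{n,j}\Big)^{1/2}\le C_1^{1/2}\sum_{|j|>J}r^{|j|},$$
which tends to $0$ as $J\to\infty$, uniformly in $n$. Any fixed number of rescaled design points nearest to $\zeta_n$ converge jointly to the corresponding points of a Poisson process of rate $f_Z(\zeta_0)$. So the rescaled likelihood ratio converges in law in $L^1$, to a nonzero step function whose law does not depend on $h_n$. Normalizing gives (I), and (II) is immediate. $\square$
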